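\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\OO}{\mathcal O}

\title{An elementary proof of impact without collision in the
compliant Painlev\'e problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a rigid body that slips on a rough, slightly compliant surface in a
configuration where the Painlev\'e paradox occurs. Hogan and Kristiansen used
blowup and Fenichel theory to prove that such a body undergoes impact without
collision (IWC) in the rigid limit. We prove their theorems, for both the
inconsistent and the indeterminate case, using one scalar differential
inequality and Gronwall's lemma. The argument removes a nondegeneracy
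assumption and gives a rate of convergence. It also gives a formula for the
lift-off velocity, valid for every value of the damping, from which
monotonicity and the limits of small and large damping follow directly.
\end{abstract}

\section{Introduction}\label{sec:intro}
The laws of rigid body motion and of Coulomb friction are not always
compatible. Painlev\'e \cite{P1895,P1905} found that, when friction is large
enough, a slipping rod can have no possible motion (the \emph{inconsistent}
case) or more than one (the \emph{indeterminate} case). See \cite{CV} for a
review. The way out suggested by Lecornu \cite{Lecornu} is a sudden change of
velocity, even though the rod is not approaching the surface. This
\emph{impact without collision} (IWC) \cite{GB} has been observed in a robotic
system \cite{Zhao08}.

To derive IWC, rather than postulate it, one replaces the rigid contact by a
stiff spring and lets the stiffness diverge. Le Suan An \cite{An} and Dupont
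and Yamajako \cite{DY} recognized that the resulting fast dynamics is unstable.
Nordmark \emph{et al.} \cite{NDC} used the stiff limit to exclude sustained
slip in the indeterminate case. Zhao \emph{et al.} \cite{Zhao15} divided the
impact into three phases and estimated their durations for an undamped spring.

Hogan and Kristiansen \cite{HK} proved convergence to IWC for a damped spring,
and computed the velocities after the impact. The main obstacle is that the
orbit starts close to a set of saddle equilibria and needs an unbounded fast
time to leave it. They blow up this set, follow the orbit through two charts
and apply Fenichel's normal form \cite{Jones}. They then locate the fold at
which sticking ends. We know of no other proof. The later papers
\cite{KH,NVC,CHK} concern different questions: passage through the singular
point of G\'enot and Brogliato \cite{GB}, and motion in three dimensions.

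In this paper, we replace that analysis by two observations. First, during
slip an explicit function $U$ bounds the penetration and the normal velocity,
and satisfies $U'=(\lambda+\OO(\epsilon))U$ with $\lambda>0$. This one estimate
is valid from the start of the motion until slip stops, so no matching is
needed. Second, once the friction force is eliminated, a single Lipschitz
equation describes the rest of the impact, whether the contact sticks or slips.

The model, the division into phases and the results to be proved are those of
\cite{HK}, but none of the lemmas of that paper is used. Our tools are
classical. The function $U$ is an instability function in the manner of Chetaev
\cite{Chetaev}. Linear relations between velocity changes, obtained by
eliminating the contact impulse, are standard in impact theory
\cite{Keller,Stronge}. Our calculation of the lift-off velocity is akin to that
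of Schwager and P\"oschel \cite{SP} for a normal collision that ends when the
force vanishes.

Section~\ref{sec:classic} sets up the problem and Section~\ref{sec:main} states
the two theorems. They are proved in Sections~\ref{sec:proof1}
and~\ref{sec:proof2}. A discussion and conclusions follow in
Sections~\ref{sec:discussion} and~\ref{sec:conclusions}.

\section{Classical Painlev\'e problem}\label{sec:classic}
We use the dimensionless variables of \cite{HK}. The tip of the rod is at height
$y$ and has horizontal and vertical velocities $v$ and $w$. The rod has
inclination $\theta$ and angular velocity $\phi$. If $F_N\ge0$ is the normal
force, then
\begin{equation}\label{eq:model}
\dot y=w,\quad \dot w=b+pF_N,\quad \dot\theta=\phi,\quad
\dot\phi=cF_N,\quad \dot v=a+qF_N .
\end{equation}
Coulomb's law, in Filippov's form \cite{Fil}, reads
\begin{equation}\label{eq:coulomb}
(p,q,c)=\sigma\,(p_+,q_+,c_+)+(1-\sigma)\,(p_-,q_-,c_-),
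\end{equation}
where $\sigma=1$ for $v>0$, $\sigma=0$ for $v<0$ and $\sigma\in[0,1]$ for $v=0$.
For a rod with friction coefficient $\mu$ and inertia parameter $\alpha>0$
($\alpha=3$ if the rod is uniform),
\begin{gather*}
a=-\phi^2\cos\theta,\qquad b=-1+\phi^2\sin\theta,\qquad
c_\pm=-\alpha(\cos\theta\mp\mu\sin\theta),\\
p_\pm=1+\alpha\cos^2\theta\mp\mu\alpha\sin\theta\cos\theta,\qquad
q_\pm=\alpha\sin\theta\cos\theta\mp\mu(1+\alpha\sin^2\theta).
\end{gather*}
We will not need these expressions. In what follows $a,b$ are any smooth
functions of $(\theta,\phi)$, and $p_\pm,q_\pm,c_\pm$ are any smooth functions
of $\theta$. For systems with several angles, $\theta$, $\phi$ and $c_\pm$ may
be vectors.

Where $q_+\neq q_-$, define $S_w,S_\phi,k_w,k_\phi$ as the solution of the
linear equations
\begin{equation}\label{eq:affine}
p_\pm=S_w+k_wq_\pm,\qquad c_\pm=S_\phi+k_\phi q_\pm .
\end{equation}
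Thus $S_w$ and $S_\phi$ are the values of $p$ and $c$ when $q=0$, as in
\cite{HK}, and
\begin{equation}\label{eq:Sk}
S_w=\frac{q_-p_+-q_+p_-}{q_--q_+},\qquad k_w=\frac{p_--p_+}{q_--q_+}.
\end{equation}
For the rod, $S_w=(1+\alpha)/(1+\alpha\sin^2\theta)$, which is always positive.

\subsection{Constraint-based method}
On a rigid surface, with $y=w=0$ and $v>0$, we require $F_N\ge0$,
$\dot w=b+p_+F_N\ge0$ and $F_N\dot w=0$. Suppose $p_+<0$. If $b<0$, these
conditions have no solution. If $b>0$, they have two, namely $F_N=0$ and
$F_N=-b/p_+$. These are the inconsistent and indeterminate cases.

\subsection{Compliance-based method}
Now allow the tip to penetrate the surface, against a spring of stiffness
$\epsilon^{-2}$ and a damper of coefficient $\epsilon^{-1}\delta$:
\begin{equation}\label{eq:FN}
F_N=\begin{cases}
0,& y>0,\\
\epsilon^{-1}\max\{0,-\epsilon^{-1}y-\delta w\},& y\le0.
\end{cases}
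\end{equation}
Here $\delta\ge0$ is fixed and $0<\epsilon\ll1$. By a \emph{solution} we mean an
absolutely continuous function that satisfies \eqref{eq:model},
\eqref{eq:coulomb} and \eqref{eq:FN} almost everywhere. Filippov solutions are
of this kind, because $F_N$ is discontinuous only on $\{y=0,\,w<0\}$, which is
met at isolated times. They exist and can be continued for as long as they stay
in a compact set \cite[\S7]{Fil}. Our estimates apply to every solution, so
uniqueness is not needed.

\section{Main Results}\label{sec:main}
Throughout, we take the initial condition
\begin{equation}\label{eq:ics}
(y,w,\theta,\phi,v)=(0,\epsilon w_{10},\theta_0,\phi_0,v_0),\qquad v_0>0,
\end{equation}
and assume that, at $\theta=\theta_0$,
\begin{equation}\label{eq:signs}
p_+<0,\qquad q_+<0<q_-,\qquad S_w>0.
\end{equation}
Write $P=-p_+$ and $S=S_w$. The roots of $z^2=P(1+\delta z)$ are
$\lambda_+=\lambda>0$ and $\lambda_-=-\nu<0$. They depend smoothly on
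$(\delta,\theta)$ and satisfy
\begin{equation}\label{eq:roots}
\lambda\nu=P,\qquad \lambda-\nu=\delta P,\qquad
\frac1\nu=\frac1\lambda+\delta,\qquad 1-\delta\nu=\frac{\nu^2}{P}.
\end{equation}
With all coefficients evaluated at $\theta_0$, set
\begin{equation}\label{eq:e}
\tau_s=\int_{-\infty}^{\nu}\frac{dr}{r^2+S(1-\delta r)},\qquad
e(\delta,\theta_0)=\frac{\sqrt{P(P+S)}}{|q_+|}
\exp\Big(-\frac{\delta S\tau_s}{2}\Big).
\end{equation}
The denominator in the integral is positive, since $\delta\nu<1$.

Theorem~\ref{thm:1} describes IWC in the inconsistent case.

\begin{theorem}\label{thm:1}
Suppose that $b(\theta_0,\phi_0)<0$ and $w_{10}=\OO(1)$. For $\epsilon$ small
enough, every solution starting at \eqref{eq:ics} enters $y<0$ and first comes
back to $y=0$ from below at time
$t=\lambda_+^{-1}\epsilon\ln\epsilon^{-1}+\OO(\epsilon)$. At that time
\begin{equation}\label{eq:out}
\begin{aligned}
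w&=e(\delta,\theta_0)v_0+\OO(\epsilon\ln\epsilon^{-1}),\qquad
\theta=\theta_0+\OO(\epsilon\ln\epsilon^{-1}),\qquad v=\OO(\epsilon),\\
\phi&=\phi_0+\Big\{-\frac{c_+}{q_+}+\frac{S_\phi}{S_w}
\Big(e(\delta,\theta_0)+\frac{p_+}{q_+}\Big)\Big\}v_0
+\OO(\epsilon\ln\epsilon^{-1}).
\end{aligned}
\end{equation}
Until then $y=\OO(\epsilon)$, $w=\OO(1)$ and $F_N=\OO(\epsilon^{-1})$. The
function $e$ is smooth, positive and strictly decreasing in $\delta$. As
$\delta\to\infty$,
\begin{equation}\label{eq:large}
e=\frac{p_--p_+}{q_-p_+-q_+p_-}\,\delta^{-2}
\big(1+\OO(\delta^{-2}\ln\delta)\big),
\end{equation}
and as $\delta\to0$,
\begin{equation}\label{eq:small}
e=\sqrt{\frac{p_+(p_--p_+)}{q_+(q_--q_+)}}
\bigg(1-\frac{\sqrt{S_w}}2
\Big(\pi-\arctan\sqrt{-\frac{S_w}{p_+}}\,\Big)\delta+\OO(\delta^2)\bigg).
\end{equation}
All coefficients are evaluated at $\theta_0$.
\end{theorem}

In the indeterminate case, the outcome depends on $w_{10}$.

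\begin{theorem}\label{thm:2}
Suppose that $b(\theta_0,\phi_0)>0$, fix $w_{10}$, and let
\[
w_{1*}=-\lambda_-(\theta_0)\frac{b(\theta_0,\phi_0)}{p_+(\theta_0)}
=-\frac{b(\theta_0,\phi_0)}{\lambda_+(\theta_0)}<0 .
\]
If $w_{10}<w_{1*}$, all the conclusions of Theorem~\ref{thm:1} hold. If
$w_{10}>w_{1*}$ and $\epsilon$ is small enough, the tip lifts off into $y>0$
within a time $\OO(\epsilon)$, during which $y=\OO(\epsilon^2)$,
$w=\OO(\epsilon)$ and $F_N=\OO(1)$.
\end{theorem}

\begin{remark}
These statements contain the two theorems of \cite{HK}, which assume in addition
that $a\ne0$ and have errors $o(1)$ in \eqref{eq:out}. The leading term of the
impact time already appears in the proof given there. The condition $S_w>0$
holds automatically for the rod. Our $e$ is the function of \cite{HK} in a
different form; see Section~\ref{sec:discussion}.
\end{remark}

\section{Proof of Theorem \ref{thm:1}: IWC in the inconsistent case}
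\label{sec:proof1}
As in \cite{Zhao15,HK}, the motion has three phases.
\begin{itemize}
\item Slipping compression (Section~\ref{sec:slip}). The function $U$ grows
exponentially until $v=0$.
\item Sticking (Section~\ref{sec:stick}). In the limit, the tip is a damped
linear oscillator until the normal force vanishes. This determines $e$.
\item Lift-off (Section~\ref{sec:lift}). The tip returns to $y=0$. One
application of Gronwall's lemma covers this phase and the previous one.
\end{itemize}

\subsection{Slow-fast setting: Initial scaling}\label{sec:scaling}
Following \cite{McC,DY}, put $y=\epsilon\hat y$, $t=\epsilon\tau$ and
$N=\epsilon F_N$. With $'=d/d\tau$,
\begin{equation}\label{eq:fast}
\hat y'=w,\quad w'=\epsilon b+pN,\quad \theta'=\epsilon\phi,\quad
\phi'=cN,\quad v'=\epsilon a+qN,
\end{equation}
where $N=\max\{0,-\hat y-\delta w\}$ for $\hat y\le0$ and $N=0$ for $\hat y>0$.
We abbreviate $\eta=\epsilon\ln\epsilon^{-1}$.

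We first write down the curve that the solution will follow. In this paragraph
all coefficients are evaluated at $\theta_0$. Let $(Y,W)(s)$ solve the globally
Lipschitz system
\begin{equation}\label{eq:limit}
Y'=W,\qquad W'=S\max\{0,-Y-\delta W\},\qquad
W(0)=\lambda Y(0)=-\frac{p_+}{q_+}v_0<0,
\end{equation}
and put $s_*=\tau_s+\delta$. The curve lies in the set $\theta=\theta_0$,
$\phi=\Phi(w,v)$, where
\[
\Phi(w,v)=\phi_0+k_\phi(v-v_0)+\frac{S_\phi}{S_w}\big(w-k_w(v-v_0)\big),
\]
and it consists of two pieces:
\begin{align*}
\Gamma_1:&\quad w=\lambda\hat y=\frac{p_+}{q_+}(v-v_0), &&0\le v\le v_0,\\
\Gamma_2:&\quad (\hat y,w,v)=(Y(s),W(s),0), &&0\le s\le s_*+1 .
\end{align*}

Fix a compact box $K$ containing $\Gamma_1\cup\Gamma_2$ in its interior, and so
thin in $\theta$ that \eqref{eq:signs} holds on $K$. All estimates are made while
the solution is in $K$. Their constants do not depend on $\epsilon$ or $\tau$.
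The estimates will place the solution within $\OO(\eta)$ of
$\Gamma_1\cup\Gamma_2$, so for small $\epsilon$ it cannot reach $\partial K$.

In the rest of this subsection and in Section~\ref{sec:slip}, coefficients are
evaluated along the solution unless we indicate otherwise. Note that any smooth
function of $\theta$ has $\tau$-derivative $\OO(\epsilon)$ in $K$.

\begin{lemma}\label{lem:friction}
While the solution is in $K$, we have almost everywhere
\begin{equation}\label{eq:friction}
(w-k_wv)'=S_wN+\OO(\epsilon),\qquad |v|'\le\epsilon|a|.
\end{equation}
If also $\tau=\OO(\ln\epsilon^{-1})$, then $\theta=\theta_0+\OO(\eta)$ and
$\phi=\Phi(w,v)+\OO(\eta)$.
\end{lemma}

\begin{proof}
The relations \eqref{eq:affine} survive the convex combination
\eqref{eq:coulomb}. So $p-k_wq=S_w$ and $c-k_\phi q=S_\phi$ for every $\sigma$.
This gives the first formula in \eqref{eq:friction}, and likewise
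$(\phi-k_\phi v)'=S_\phi N+\OO(\epsilon)$. Hence
\[
H=\phi-k_\phi v-\frac{S_\phi}{S_w}(w-k_wv)
\quad\text{satisfies}\quad H'=\OO(\epsilon).
\]
Integrating this and $\theta'=\OO(\epsilon)$ proves the last statement. The bound
on $|v|'$ follows from $q_+N\le0\le q_-N$ where $v\ne0$, and $|v|'=0$ almost
everywhere on the set where $v=0$.
\end{proof}

\subsection{Slipping compression}\label{sec:slip}
Define
\[
U=-w-\nu\hat y-\frac{\epsilon b}{\lambda},\qquad V=w-\lambda\hat y .
\]
Suppose that $v>0$, $\hat y\le0$ and $w\le0$. Then $N=-\hat y-\delta w$, so
$w'=\epsilon b+\lambda\nu\hat y+(\lambda-\nu)w$ by \eqref{eq:roots}. In $K$ we
also have $\lambda',\nu'=\OO(\epsilon)$ and $(b/\lambda)'=\OO(\epsilon+N)$.
Therefore
\begin{align}
w'&=-\lambda U-\nu w,\label{eq:w}\\
U'&=\lambda U+\OO\big(\epsilon(\epsilon+|\hat y|+|w|)\big),\label{eq:U}\\
V'&=-\nu V+\OO(\epsilon).\label{eq:V}
\end{align}
The next proposition makes no assumption on the sign of $b$, so it will serve
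for both theorems.

\begin{proposition}\label{prop:slip}
Fix $\kappa>0$. Suppose that the solution stays $\OO(\epsilon)$-close to
$(\hat y,w,\theta,\phi,v)=(0,0,\theta_0,\phi_0,v_0)$ up to a time
$\tau_0=\OO(1)$, at which
\[
\hat y=0,\qquad w\le0,\qquad U\ge\kappa\epsilon .
\]
Then $v$ first vanishes at a time
$\tau_1=\lambda(\theta_0)^{-1}\ln\epsilon^{-1}+\OO(1)$. On $(\tau_0,\tau_1]$ the
solution has $\hat y<0$ and is $\OO(\eta)$-close to $\Gamma_1$, and
\begin{equation}\label{eq:endslip}
(\hat y,w)(\tau_1)=(Y,W)(0)+\OO(\eta).
\end{equation}
\end{proposition}

\begin{proof}
We have $w<0$ just after $\tau_0$. Indeed, if $w(\tau_0)=0$, then $U>0$ forces
$b<0$, and $w'\le\epsilon b<0$ near $\tau_0$. Let $(\tau_0,\tau_1)$ be the maximal
interval on which the solution is in the interior of $K$ and
\[
v>0,\qquad w<0,\qquad U>\kappa\epsilon/2 .
\]
On this interval $\hat y<0$, $\epsilon=\OO(U)$ and
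$|w|+\nu|\hat y|=U+\epsilon b/\lambda=\OO(U)$. So \eqref{eq:U} becomes
\begin{equation}\label{eq:growth}
U'=(\lambda+\OO(\epsilon))\,U .
\end{equation}
Thus $U$ increases exponentially. Since $U$ is bounded on $K$, it follows that
$\tau_1=\OO(\ln\epsilon^{-1})$, and Lemma~\ref{lem:friction} applies.

Equation \eqref{eq:V} and $V(\tau_0)=\OO(\epsilon)$ give $V=\OO(\epsilon)$. By
\eqref{eq:fast}, $(w-p_+v/q_+)'=\OO(\epsilon)$. Hence
\begin{equation}\label{eq:line}
w=\frac{p_+(\theta_0)}{q_+(\theta_0)}(v-v_0)+\OO(\eta),\qquad
\lambda(\theta_0)\hat y=w+\OO(\eta).
\end{equation}
As $v>0$ and $w<0$, these relations and Lemma~\ref{lem:friction} put the solution
within $\OO(\eta)$ of $\Gamma_1$.

We can now see which condition fails at $\tau_1$. The solution is not on
$\partial K$, and $U\ge\kappa\epsilon$. Nor can $w$ reach $0$ from below, because
\eqref{eq:w} would give $w'=-\lambda U<0$ there. So $v(\tau_1)=0$, and
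\eqref{eq:line} gives \eqref{eq:endslip}.

Finally, $U(\tau_0)$ is of exact order $\epsilon$, and $U(\tau_1)$ is of exact
order $1$ by \eqref{eq:endslip}. Integrating \eqref{eq:growth} yields
$(\lambda(\theta_0)+\OO(\eta))(\tau_1-\tau_0)=\ln\epsilon^{-1}+\OO(1)$, which is
the stated value of $\tau_1$.
\end{proof}

The hypothesis holds when $b_0=b(\theta_0,\phi_0)<0$. If $w_{10}\le0$, take
$\tau_0=0$. If $w_{10}>0$, the tip first makes a short free flight with $N=0$.
For bounded $\tau$, the variables $(\theta,\phi,v)$ then change by
$\OO(\epsilon)$ and $\hat y''=\epsilon(b_0+\OO(\epsilon))$. So the tip lands at a
time $\tau_0\le4w_{10}/|b_0|$, with $w\le0$ and $w=\OO(\epsilon)$. In both cases
$U(\tau_0)\ge-\epsilon b/\lambda\ge\kappa\epsilon$, where
$\kappa=|b_0|/(2\lambda(\theta_0))$.

\subsection{Sticking}\label{sec:stick}
We now solve \eqref{eq:limit}. In this subsection all coefficients are evaluated
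at $\theta_0$.

\begin{proposition}\label{prop:stick}
For $s\ge\tau_s$ we have $W(s)=ev_0$ and $Y(s)=ev_0(s-s_*)$, with $e$ given by
\eqref{eq:e}.
\end{proposition}

\begin{proof}
Let $G=-Y-\delta W$. By \eqref{eq:roots}, $G(0)=-W(0)/\nu>0$. As long as $G>0$,
\begin{equation}\label{eq:linear}
W'=SG,\qquad G'=-W-\delta SG .
\end{equation}
Put $r=-W/G$, $D(r)=r^2+S(1-\delta r)$ and
$Q=G^2D(r)=W^2+\delta SWG+SG^2$. Differentiation gives
\[
r'=-D(r),\qquad Q'=-\delta SQ .
\]
Since $r(0)=\nu$ and $D>0$ on $(-\infty,\nu]$, the ratio $r$ decreases and tends
to $-\infty$ exactly at $s=\tau_s$. A nonzero solution of \eqref{eq:linear} stays
bounded and away from the origin on bounded intervals. So $\tau_s$ is the first
zero of $G$, and $W(\tau_s)>0$.

By \eqref{eq:roots}, $Q(0)=W(0)^2D(\nu)/\nu^2=W(0)^2(1+S/P)$. Therefore
\[
W(\tau_s)^2=Q(\tau_s)=W(0)^2(1+S/P)\exp(-\delta S\tau_s)=(ev_0)^2,
\]
and $Y(\tau_s)=-\delta ev_0$. For $s\ge\tau_s$ the stated functions have $G\le0$.
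So they solve \eqref{eq:limit}, and they agree with $(Y,W)$ at $\tau_s$.
\end{proof}

\begin{proposition}\label{prop:e}
The function $e$ is smooth, strictly decreasing in $\delta$, and satisfies
\eqref{eq:large} and \eqref{eq:small}.
\end{proposition}

\begin{proof}
The zero $\tau_s$ of $G$ in \eqref{eq:linear} is simple, because
$G'(\tau_s)=-W(\tau_s)$. So $\tau_s$ and $e$ are smooth in $(\delta,\theta_0)$,
including at $\delta=0$. By \eqref{eq:affine}, $P+S=k_w|q_+|$, so
\begin{equation}\label{eq:J}
e=\sqrt{k_wp_+/q_+}\,\exp(-J/2),\qquad J=\delta S\tau_s .
\end{equation}
At $\delta=0$ we have $\nu=\sqrt P$ and
$\sqrt S\,\tau_s=\pi-\arctan\sqrt{S/P}$. With \eqref{eq:Sk}, this gives
\eqref{eq:small}.

For $\delta>0$, substitute $x=\delta r$ in \eqref{eq:e}:
\[
J=\int_{-\infty}^{x_0}\frac{dx}{1-x+\zeta x^2},\qquad
\zeta=\frac1{S\delta^2},\qquad \frac{x_0^2}{1-x_0}=P\delta^2 .
\]
Here $x_0=\delta\nu\in(0,1)$, and the last relation is from \eqref{eq:roots}.
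Both the integrand and the upper limit increase with $\delta$. So $J$ increases
and $e$ decreases.

For large $\delta$, the denominator has real roots
$x_1=1+\zeta+\OO(\delta^{-4})$ and $x_2=\zeta^{-1}-x_1$, while
$x_0=1-(P\delta^2)^{-1}+\OO(\delta^{-4})$. By partial fractions,
\[
J=\frac1{\sqrt{1-4\zeta}}\ln\frac{x_2-x_0}{x_1-x_0}
=\ln\frac{PS^2\delta^4}{P+S}+\OO(\delta^{-2}\ln\delta).
\]
Thus $e=(k_w/S)\,\delta^{-2}(1+\OO(\delta^{-2}\ln\delta))$, which is
\eqref{eq:large} by \eqref{eq:Sk}.
\end{proof}

\subsection{Lift-off}\label{sec:lift}
We return to $\epsilon>0$ and write $\tau=\tau_1+s$. Let $s_2\le s_*+1$ be
maximal such that, for $0\le s<s_2$, the solution is in the interior of $K$ and
$\hat y<0$. Since $v(\tau_1)=0$, Lemma~\ref{lem:friction} gives $v=\OO(\epsilon)$
on this interval. It also shows that $\tilde w=w-k_wv=w+\OO(\epsilon)$ satisfies
\[
\hat y'=\tilde w+\OO(\epsilon),\qquad
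\tilde w'=S_w(\theta_0)\max\{0,-\hat y-\delta\tilde w\}+\OO(\eta).
\]
This is the Lipschitz system \eqref{eq:limit} with an $\OO(\eta)$ error, on an
interval of bounded length. By \eqref{eq:endslip} and Gronwall's lemma,
\begin{equation}\label{eq:close}
(\hat y,w)(\tau_1+s)=(Y,W)(s)+\OO(\eta),\qquad 0\le s\le s_2 .
\end{equation}
With Lemma~\ref{lem:friction}, this puts the solution within $\OO(\eta)$ of
$\Gamma_2$, so it does not reach $\partial K$. Also $s_2\ne s_*+1$, because
$Y(s_*+1)=ev_0>0$ while $\hat y\le0$. Hence $\hat y(\tau_1+s_2)=0$, and
$Y(s_2)=\OO(\eta)$.

The function $Y$ is convex, with $Y(0)<0=Y(s_*)$. So
$|Y(s)|\ge|Y(0)|\,|s-s_*|/s_*$ for $s\ge0$, and therefore $s_2=s_*+\OO(\eta)$.
At time $\tau_1+s_2$, \eqref{eq:close} and Lemma~\ref{lem:friction} now give
\[
w=ev_0+\OO(\eta),\quad \theta=\theta_0+\OO(\eta),\quad
\phi=\Phi(ev_0,0)+\OO(\eta),\quad v=\OO(\epsilon).
\]
This is \eqref{eq:out}, since $k_w=(p_+-S_w)/q_+$ and
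$k_\phi=(c_+-S_\phi)/q_+$. The elapsed time is $t=\epsilon(\tau_1+s_2)$. The
bounds on $y$, $w$ and $F_N$ hold because the solution has stayed in $K$.
Together with Proposition~\ref{prop:e}, this proves Theorem~\ref{thm:1}. \qed

\section{Proof of Theorem \ref{thm:2}: IWC in the indeterminate case}
\label{sec:proof2}
Write $b_0=b(\theta_0,\phi_0)>0$ and $\lambda_0=\lambda(\theta_0)$. Initially
\[
U(0)=\epsilon(w_{1*}-w_{10}).
\]
If $w_{10}<w_{1*}$, Proposition~\ref{prop:slip} applies with $\tau_0=0$ and
$\kappa=w_{1*}-w_{10}$. The rest of Section~\ref{sec:proof1} does not use the
sign of $b$, so the conclusions of Theorem~\ref{thm:1} follow.

If $w_{10}\ge0$, the tip enters $y>0$ at once. For $w_{10}=0$ this is because
$N\to0$ and $w'\to\epsilon b_0>0$ as $\tau\to0$.

It remains to treat $w_{1*}<w_{10}<0$. Put $\beta=\lambda_0(w_{10}-w_{1*})>0$ and
fix $T>4|w_{10}|/\beta$. Since $N\le|\hat y|+\delta|w|$, Gronwall's lemma shows
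that $\hat y$, $w$ and $N$ are $\OO(\epsilon)$ on $[0,T]$. So $(\theta,\phi,v)$
change by $\OO(\epsilon)$, the solution stays in $K$ with $v>0$, and
\begin{equation}\label{eq:wsmall}
w'=\epsilon b_0-P(\theta_0)N+\OO(\epsilon^2).
\end{equation}
As long as $w\le0$, \eqref{eq:U} gives
$U=U(0)\exp(\lambda_0\tau)+\OO(\epsilon^2)$, and then \eqref{eq:w} gives
\[
w'\ge\beta\epsilon+\OO(\epsilon^2).
\]
Suppose $w$ reaches $0$ at time $\tau_*$. Afterwards, as long as $w\ge0$ and
$\hat y\le0$, we have $N\le|\hat y|\le|\hat y(\tau_*)|=N(\tau_*)$. By
\eqref{eq:wsmall}, the same lower bound on $w'$ persists, and it keeps $w$
positive. Thus $\hat y''\ge\beta\epsilon/2$ until $\hat y$ returns to $0$. The
return therefore occurs by the time $4|w_{10}|/\beta<T$, with $w>0$. Undoing the
scaling gives the stated orders of $t$, $y$, $w$ and $F_N$. \qed

\section{Discussion}\label{sec:discussion}
The functions used in the proof have simple meanings. Up to normalization, $U$
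and $V$ are the unstable and stable coordinates of the frozen slipping dynamics.
In particular, $U=0$ corresponds to the stable manifold that separates IWC from
lift-off in \cite{HK}. The error in \eqref{eq:growth} is small \emph{relative to
$U$} at every scale between $\epsilon$ and $1$, which is why one set of
coordinates suffices. For the rod,
\[
H=\phi+\frac{\alpha}{1+\alpha}(v\sin\theta+w\cos\theta)
\]
is a multiple of the angular momentum about the contact point. So the formula for
$\phi$ in \eqref{eq:out} expresses the conservation of this angular momentum.

To compare \eqref{eq:e} with \cite{HK}, let $\xi_\pm$ be the roots of
$\xi^2+\delta S\xi+S=0$. On $[0,\tau_s]$, the function $Z=W-\xi_-Y$ solves
$Z'=\xi_+Z$. Its end values are $Z(0)=(\lambda_+-\xi_-)Y(0)$ and
$Z(\tau_s)=(1+\delta\xi_-)ev_0=-(\xi_-/\xi_+)ev_0$. Hence
\[
e=\frac{\xi_+}{\xi_-}(\lambda_+-\xi_-)\frac{p_+}{q_+\lambda_+}
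\exp(\xi_+\tau_s),
\]
which is the expression found there. The form \eqref{eq:e} is real and does not
distinguish between underdamped, critically damped and overdamped contact. It
displays $e$ as its undamped value multiplied by a single decay factor.

Like the theorems of \cite{HK}, ours concern the linear law \eqref{eq:FN} with
$\delta$ fixed, and exclude the threshold $w_{10}=w_{1*}$. We have not treated
the qualitative extension to nonlinear laws that is indicated in a remark of
\cite{HK}.

\section{Conclusions}\label{sec:conclusions}
We have shown that IWC in the compliant Painlev\'e problem can be established
without blowup or invariant manifold theory. The growth estimate
\eqref{eq:growth} carries the solution through slipping compression in both
paradoxical cases, and the sign of $U$ gives the threshold between IWC and
lift-off. The relations \eqref{eq:friction} then reduce the rest of the impact to
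a regular perturbation of a planar Lipschitz system. The outcome is the impact
law of Hogan and Kristiansen, with an error $\OO(\epsilon\ln\epsilon^{-1})$ and
with no condition on the free tangential acceleration $a$.

\end{document}
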